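# Computational complexity of max-stable likelihoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of a $d$-variate max-stable distribution is a sum over all partitions of $d$ points. It is widely regarded as intractable for that reason, although the number of terms is not a lower bound on the cost of computing the sum. We prove that for the Brown–Resnick model in the plane, with any power variogram of rational exponent in $(0,2)$, it is NP-hard to approximate the log-likelihood within any polynomial additive error. Maximum likelihood estimation and simulation of the hitting scenario are hard as well. On the line, the same holds for exponents above $1$, whereas such an approximation takes polynomial time for exponents up to $1$. For models with Markov spectral vectors, including the original Brown–Resnick process, we express the density through permanents and approximate it to any accuracy in randomized polynomial time. For the scaled extremal Dirichlet model, we give a deterministic quasi-polynomial algorithm.

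## 1. Introduction

Max-stable distributions are the limits of normalized componentwise maxima, and they are standard models for joint extremes in hydrology, climatology and finance. Much effort has gone into finding families that are flexible and yet usable in high dimension. The main spatial family is the Brown–Resnick model [4, 19], whose finite-dimensional margins are Hüsler–Reiss distributions. Another family is the scaled extremal Dirichlet model, which Belzile and Nešlehová [3] obtained as the extremal attractor of Liouville copulas and their survival counterparts. It contains the logistic, negative logistic and Coles–Tawn models.

Likelihood inference for these families faces a common obstacle. The density has one term for each partition of $\{1,\dots,d\}$, and direct summation is limited to about $d=13$ [5]. Practitioners therefore use composite likelihoods [3, 22], Vecchia approximations [17] or neural estimators [23]. Alternatively, they treat the partition as a latent variable and run the Gibbs sampler of [8], as in [7, 15]. The computational burden is among the reasons recently given for moving away from max-stable processes [16].

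Counting terms does not show that this burden is unavoidable. The logistic and nested logistic densities have just as many terms and can be computed recursively [26, 27]. The closest earlier work on complexity that we know of is that of Wang and Stoev [28]. They related conditional simulation in max-linear models to set covering, and showed that the difficult instances have probability zero. We are aware of no hardness theorem for a max-stable model with a density. Nor do we know of a subexponential algorithm with guaranteed accuracy for a Brown–Resnick model or for the general scaled extremal Dirichlet model.

Our main result, Theorem 1, shows that the obstacle is real for the planar Brown–Resnick model. Theorems 2–4 show that several other models avoid it. In the table, $\kappa$ is the exponent of the variogram.

| Model | Additive error in the log-likelihood | Complexity |
|---|---|---|
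| Brown–Resnick, plane, $0<\kappa<2$ | $d^c$, for any $c$ | NP-hard |
| Brown–Resnick, line, $1<\kappa<2$ | $d^c$, for any $c$ | NP-hard |
| Brown–Resnick, line, $\kappa=1$; Markov models | any $\varepsilon>0$ | randomized polynomial |
| Brown–Resnick, line, $0<\kappa<1$ | $d\log d+1$ | randomized polynomial |
| Scaled extremal Dirichlet | any $\varepsilon>0$ | quasi-polynomial |

Section 2 recalls the likelihood and fixes the computational conventions. Section 3 contains the hardness results. Markov models are treated in Section 4, and totally positive models, including the scaled extremal Dirichlet, in Section 5. Section 6 discusses the scope of the results. The longer proofs are collected in the Appendices.

Throughout, $|\cdot|$ is the Euclidean norm of a vector or the cardinality of a set. Inequalities and the operations $\vee$ and $\wedge$ act componentwise. For $\tau\subseteq\{1,\dots,d\}$, $\boldsymbol x_\tau$ is the corresponding subvector of $\boldsymbol x$. The permanent of a matrix is denoted by $\operatorname{per}$.

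## 2. Likelihood and hitting scenario

A max-stable vector with standard Gumbel margins has the de Haan representation [6]
$$\boldsymbol Y=\max_{k\ge1}\,(\log\zeta_k+\boldsymbol W_k).$$
Here $\{\zeta_k\}$ is a Poisson process on $(0,\infty)$ with intensity $\zeta^{-2}\,d\zeta$. Independently of it, the $\boldsymbol W_k$ are independent copies of a vector $\boldsymbol W$ with $\mathrm E\,e^{W_i}=1$. We assume that the points $\log\zeta_k+\boldsymbol W_k$ have a positive continuous intensity $\lambda$ on $\mathbb R^d$.

Write $\Pr(\boldsymbol Y\le\boldsymbol x)=e^{-V(\boldsymbol x)}$. For a non-empty set $\tau$ and a partition $\pi$ of $\{1,\dots,d\}$, define the weights
$$\omega(\tau)=\int_{\boldsymbol y<\boldsymbol x_{\tau^c}}\lambda(\boldsymbol x_\tau,\boldsymbol y)\,d\boldsymbol y,\qquad \omega(\pi)=\prod_{\tau\in\pi}\omega(\tau).$$
The density of $\boldsymbol Y$ is then
$$g(\boldsymbol x)=e^{-V(\boldsymbol x)}Z,\qquad Z=\sum_\pi\omega(\pi).\tag{1}$$
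The *hitting scenario* groups together the coordinates whose maxima are attained by the same index $k$. Given $\boldsymbol Y=\boldsymbol x$, it equals $\pi$ with probability $\omega(\pi)/Z$; see [8, 15] for these facts. Drawing it is the first step of conditional simulation in [8].

We have $\omega(\{i\})=-\partial V/\partial x_i$ and $V(\boldsymbol x+t\boldsymbol 1)=e^{-t}V(\boldsymbol x)$. Hence
$$V(\boldsymbol x)=\sum_{i=1}^d\omega(\{i\})\le\sum_{i=1}^d e^{-x_i}.\tag{2}$$

**Definition 1.** Let $0<\kappa<2$, and let $X$ be a centered Gaussian process on $\mathbb R^m$ with variogram $\operatorname{var}\{X(s)-X(t)\}=|s-t|^\kappa$. The *Brown–Resnick model* at distinct sites $s_1,\dots,s_d$ has $W_i=X(s_i)-\operatorname{var}\{X(s_i)\}/2$.

A scale factor in the variogram can be absorbed into the sites.

**Definition 2** ([3]). Let $\rho\ne0$ and $\alpha_1,\dots,\alpha_d>\max(0,-\rho)$, and put $c(\alpha,\rho)=\Gamma(\alpha+\rho)/\Gamma(\alpha)$. The *scaled extremal Dirichlet model* has $e^{W_i}=G_i^\rho/c(\alpha_i,\rho)$, where the $G_i\sim\mathsf{Ga}(\alpha_i,1)$ are independent.

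All inputs are rational, and $m$, $\kappa$ and $\rho$ are fixed rational numbers. An instance comes with a number $B\ge2$ such that $|x_i|\le\log B$ for all $i$. For the Brown–Resnick model, we also require the distances between sites to lie in $[1/B,B]$.

*Polynomial time* means polynomial in the input length, in $B$, and in $1/\varepsilon$ when an accuracy $\varepsilon\in(0,1)$ is prescribed. A randomized approximation must succeed with probability at least $3/4$, which can be amplified by repetition. The standard hypothesis $\mathrm{NP}\not\subseteq\mathrm{BPP}$ says that NP-hard problems have no randomized polynomial-time algorithm.

## 3. Hardness of the Brown–Resnick likelihood

The following theorem and its corollary are proved in Appendix A.

**Theorem 1.** *Consider the Brown–Resnick model with $m\ge2$ and $0<\kappa<2$, or with $m=1$ and $1<\kappa<2$. Let $c>0$. There is a constant $C$ such that the following statements hold, even for $\boldsymbol x\in[-1,1]^d$ and sites in $[0,1]^m$ at mutual distance at least $d^{-C}$.*

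*(a) It is NP-hard to compute $\log g(\boldsymbol x)$ within additive error $d^c$.*

*(b) It is NP-hard to find a most likely hitting scenario given $\boldsymbol Y=\boldsymbol x$.*

*(c) Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm simulates the hitting scenario given $\boldsymbol Y=\boldsymbol x$ within total variation distance $1/2$.*

Each individual weight $\omega(\tau)$ can be approximated in randomized polynomial time; see Appendix C. The difficulty thus comes from the sum over partitions, and better Gaussian integration cannot remove it.

The idea of the proof is as follows. When the sites are close together, $-2\log\omega(\tau)$ is essentially the least Gaussian energy of a function that equals the data on $\tau$ and lies below them elsewhere. We arrange the sites in small *wheels*, each made of a hub and a rim. A function that reaches the hub while staying below the rim drops to a much lower level outside the wheel, so that other wheels do not obstruct it. A function that serves two wheels pays an extra energy proportional to the product of their amplitudes. With wheels placed near three points, the best partition groups the amplitudes into triples whose sums are as equal as possible. This is an NP-hard problem, whose role in the theory of complete mixability was pointed out by Haus [14].

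The hardness carries over to the estimation of a single parameter.

**Corollary 1.** *Let $m$, $\kappa$ and $c$ be as in Theorem 1, and let the variogram be $\sigma^2|s-t|^\kappa$ with $\sigma\in(0,1]$ unknown. Given the sites and $n$ observations, treated as independent replicates, it is NP-hard to compute a maximum likelihood estimate of $\sigma$ within a factor $1+n^{-c}$.*

**Remark 1.** The proof of Theorem 1 tolerates inverse polynomial perturbations of $\boldsymbol x$. In contrast to the max-linear case [28], the difficult observations therefore cannot be discarded as a null set. Their probability is, however, very small.

## 4. The case of Markov spectral vectors

Suppose that
$$\lambda(\boldsymbol y)=e^{-y_1}\prod_{k=1}^{d-1}p_k(y_{k+1}-y_k),\tag{3}$$
where the $p_k$ are probability densities with $\int e^zp_k(z)\,dz=1$. These are the extremal graphical models [10] on a path, which are natural for a time series or for gauges along a river. The max-stable vector itself is generally not Markov, and its hitting scenario can be any partition.

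Define
$$a_j=\int e^{-y_1}\prod_{k<j}p_k(y_{k+1}-y_k),\qquad b_{ij}=\int\prod_{i\le k<j}p_k(y_{k+1}-y_k),\qquad c_i=\int\prod_{k\ge i}p_k(y_{k+1}-y_k).$$
In each integral, the coordinates named in the subscript are fixed at their observed values, and every other coordinate $y_k$ that appears is integrated over $(-\infty,x_k)$. In particular, $a_1=e^{-x_1}$ and $c_d=1$. The formula for $b_{ij}$ applies when $i<j$, and we set $b_{ij}=0$ otherwise.

For the algorithm, we assume that each $p_k$ is positive and continuously differentiable, and that for all $z$,
$$|\log p_k(0)|\le B,\qquad|(\log p_k)'(z)|\le B(1+|z|),\qquad(1+e^z)p_k(z)\le e^{B-|z|/B}.\tag{4}$$
We also assume that $\log p_k(z)$ can be evaluated within $\varepsilon$ in polynomial time, with polynomial dependence on $|z|$.

**Theorem 2.** *Suppose that $\lambda$ has the form (3).*

*(a) The density is*
$$g(\boldsymbol x)=\exp\Big(-\sum_{i=1}^d a_ic_i\Big)\sum_{k=1}^d\frac{\operatorname{per}M_k}{(k!)^2},\qquad M_k=\begin{pmatrix}(b_{ij})&\boldsymbol c\,\boldsymbol 1_k^\top\\ \boldsymbol 1_k\boldsymbol a^\top&0\end{pmatrix},$$
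*where $M_k$ has order $d+k$.*

*(b) Under the assumptions above, randomized polynomial-time algorithms compute $\log g(\boldsymbol x)$ within $\varepsilon$ and simulate the conditional hitting scenario within total variation distance $\varepsilon$.*

The proof is in Appendix B. It uses Fulkerson's correspondence between chain partitions and bipartite matchings [12], and the algorithm of Jerrum, Sinclair and Vigoda [18].

Theorem 2 covers the original process of Brown and Resnick, for which $m=\kappa=1$. Indeed, once the sites are ordered, $p_k$ is the normal density with variance $v_k=s_{k+1}-s_k$ and mean $-v_k/2$. Condition (4) then holds after $B$ is multiplied by a constant. The theorem also covers asymmetric chains whose consecutive pairs are scaled extremal Dirichlet with parameters in a compact set. Their increments are affine functions of the logarithm of a ratio of independent Gamma variables.

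## 5. Totally positive models

Call a model *totally positive* if
$$\lambda(\boldsymbol y)\lambda(\boldsymbol y')\le\lambda(\boldsymbol y\vee\boldsymbol y')\lambda(\boldsymbol y\wedge\boldsymbol y')$$
for all $\boldsymbol y$ and $\boldsymbol y'$. This is the $\mathrm{EMTP}_2$ property of Röttger, Engelke and Zwiernik [24]. The results of this section are proved in Appendix C.

### 5.1. The most likely hitting scenario

Total positivity excludes the repulsion between wheels on which Theorem 1 rests.

**Theorem 3.** *Consider a totally positive model in which each $\log\omega(\tau)$ can be approximated within $\varepsilon$ in randomized polynomial time. In randomized polynomial time, one can find a partition $\hat\pi$ with*
$$\omega(\hat\pi)\ge e^{-\varepsilon}\max_\pi\omega(\pi),$$
*and compute $\log g(\boldsymbol x)$ within $d\log d+1$.*

The Brown–Resnick models left out of Theorem 1 all satisfy these hypotheses. This gives a complete classification at the scale of polynomial errors.

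**Corollary 2.** *Assume that $\mathrm{NP}\not\subseteq\mathrm{BPP}$. The Brown–Resnick log-likelihood can be approximated in randomized polynomial time, within an additive error polynomial in $d$, if and only if $m=1$ and $\kappa\le1$.*

### 5.2. The scaled extremal Dirichlet model

By Proposition 6 of [3], the function $\log\lambda$ of this model equals
$$-\Big(\rho+\sum_i\alpha_i\Big)\log\sum_i c(\alpha_i,\rho)^{1/\rho}e^{y_i/\rho}$$
up to an affine term. Its mixed second derivatives are positive, so the model is totally positive, as shown in [24] for the logistic and Coles–Tawn cases. Here the error in Theorem 3 can be made arbitrarily small at a quasi-polynomial cost.

**Theorem 4.** *Fix $\rho\ne0$ and $\max(0,-\rho)<\alpha_-\le\alpha_+$. For the scaled extremal Dirichlet model with all $\alpha_i\in[\alpha_-,\alpha_+]$, a deterministic algorithm computes $\log g(\boldsymbol x)$ within $\varepsilon$. Its running time is polynomial in the input length and in $\exp\{\log^3(dB/\varepsilon)\}$.*

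The last step of the proof follows the idea of Barvinok's algorithm for permanents of low rank [2].

**Remark 2.** The censored likelihood in Section 7 of [3] has the form (1), with the sum restricted to partitions of the set of exceedances. Theorems 2–4 extend to it by restricting the blocks to that set.

## 6. Discussion

The models studied here have densities with the same number of terms, but their computational complexity is very different. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time method approximates the planar Brown–Resnick likelihood uniformly well, and the Gibbs sampler for its hitting scenario cannot always mix in polynomial time. Markov structure and the independent Gamma components of the scaled extremal Dirichlet model both lead to far faster algorithms than summation.

Theorem 1 is a worst-case statement. It leaves open the complexity for typical observations from a correctly specified model. It also does not concern threshold likelihoods of Poisson or Pareto type, which involve no sum over partitions. The algorithms in Theorems 2–4 have large exponents, and we have not implemented them.

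Two further questions remain open. One is whether Theorem 4 holds in polynomial time. The other is whether arbitrary accuracy can be reached efficiently on the line when $\kappa<1$, or for Hüsler–Reiss models on trees.

## References

1. D. Applegate, R. Kannan, Sampling and integration of near log-concave functions, *Proc. 23rd ACM STOC* (1991) 156–163.
2. A. Barvinok, Two algorithmic results for the traveling salesman problem, *Math. Oper. Res.* 21 (1996) 65–84.
3. L. R. Belzile, J. G. Nešlehová, Extremal attractors of Liouville copulas, *J. Multivariate Anal.* 160 (2017) 68–92.
4. B. M. Brown, S. I. Resnick, Extreme values of independent stochastic processes, *J. Appl. Probab.* 14 (1977) 732–739.
5. S. Castruccio, R. Huser, M. G. Genton, High-order composite likelihood inference for max-stable distributions and processes, *J. Comput. Graph. Statist.* 25 (2016) 1212–1229.
6. L. de Haan, A spectral representation for max-stable processes, *Ann. Probab.* 12 (1984) 1194–1204.
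7. C. Dombry, S. Engelke, M. Oesting, Bayesian inference for multivariate extreme value distributions, *Electron. J. Stat.* 11 (2017) 4813–4844.
8. C. Dombry, F. Éyi-Minko, M. Ribatet, Conditional simulation of max-stable processes, *Biometrika* 100 (2013) 111–124.
9. N. Eisenbaum, On the infinite divisibility of squared Gaussian processes, *Probab. Theory Related Fields* 125 (2003) 381–392.
10. S. Engelke, A. S. Hitz, Graphical models for extremes, *J. R. Stat. Soc. B* 82 (2020) 871–932.
11. S. Engelke, A. Malinowski, Z. Kabluchko, M. Schlather, Estimation of Hüsler–Reiss distributions and Brown–Resnick processes, *J. R. Stat. Soc. B* 77 (2015) 239–265.
12. D. R. Fulkerson, Note on Dilworth's decomposition theorem for partially ordered sets, *Proc. Amer. Math. Soc.* 7 (1956) 701–702.
13. M. R. Garey, D. S. Johnson, *Computers and Intractability*, Freeman, 1979.
14. U.-U. Haus, Bounding stochastic dependence, joint mixability of matrices, and multidimensional bottleneck assignment problems, *Oper. Res. Lett.* 43 (2015) 74–79.
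15. R. Huser, C. Dombry, M. Ribatet, M. G. Genton, Full likelihood inference for max-stable data, *Stat* 8 (2019) e218.
16. R. Huser, T. Opitz, J. L. Wadsworth, Modeling of spatial extremes in environmental data science: time to move away from max-stable processes, arXiv:2401.17430.
17. R. Huser, M. L. Stein, P. Zhong, Vecchia likelihood approximation for accurate and fast inference with intractable spatial max-stable models, *J. Comput. Graph. Statist.* 33 (2024) 978–990.
18. M. Jerrum, A. Sinclair, E. Vigoda, A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries, *J. ACM* 51 (2004) 671–697.
19. Z. Kabluchko, M. Schlather, L. de Haan, Stationary max-stable fields associated to negative definite functions, *Ann. Probab.* 37 (2009) 2042–2065.
20. S. Karlin, Y. Rinott, Classes of orderings of measures and related correlation inequalities I, *J. Multivariate Anal.* 10 (1980) 467–498.
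21. K. Nagano, Y. Kawahara, S. Iwata, Minimum average cost clustering, *Adv. Neural Inf. Process. Syst.* 23 (2010).
22. S. A. Padoan, M. Ribatet, S. A. Sisson, Likelihood-based inference for max-stable processes, *J. Amer. Statist. Assoc.* 105 (2010) 263–277.
23. A. Rödder, M. Hentschel, S. Engelke, Theoretical guarantees for neural estimators in parametric statistics, arXiv:2506.18508.
24. F. Röttger, S. Engelke, P. Zwiernik, Total positivity in multivariate extremes, *Ann. Statist.* 51 (2023) 962–1004.
25. A. Schrijver, *Combinatorial Optimization*, Springer, 2003.
26. D. Shi, Fisher information for a multivariate extreme value distribution, *Biometrika* 82 (1995) 644–649.
27. S. Vettori, R. Huser, J. Segers, M. G. Genton, Bayesian model averaging over tree-based dependence structures for multivariate extremes, *J. Comput. Graph. Statist.* 29 (2020) 174–190.
28. Y. Wang, S. A. Stoev, Conditional sampling for spectrally discrete max-stable random fields, *Adv. Appl. Probab.* 43 (2011) 461–483.

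## Appendix A. Proofs from Section 3

A planar configuration embeds in any higher dimension, so we take $m\in\{1,2\}$. The letter $C$ denotes constants that may change from line to line and do not depend on the instance. We identify vectors in $\mathbb R^d$ with functions on the set $S$ of sites, and write $[t]$ for the unit mass at $t$.

For finitely supported signed measures $\nu,\nu'$ of total mass zero, put
$$P_\nu(s)=-\frac12\int|s-t|^\kappa\,\nu(dt),\qquad\langle\nu,\nu'\rangle=\nu'(P_\nu)=\operatorname{cov}\{\nu(X),\nu'(X)\}.$$
For $y:S\to\mathbb R$, define the energy
$$\|y\|^2=\sup_\nu\,\{2\nu(y)-\langle\nu,\nu\rangle\},$$
where $\nu$ ranges over the measures on $S$ of total mass zero. Equivalently, $\|y\|^2=\tilde y^\top\Sigma^{-1}\tilde y$, where $\tilde y=(y_i-y_1)_{i\ge2}$ and $\Sigma$ is the covariance matrix of $\{X(s_i)-X(s_1)\}_{i\ge2}$. Thus $\|\cdot\|$ is a Hilbert seminorm that vanishes on constants.

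**Lemma 1.** *Let $\nu$ have total mass zero.*

*(a) If $\nu$ is supported on $S$, then $\|y\|^2=2\nu(y)-\langle\nu,\nu\rangle+\|y-P_\nu\|^2$.*

*(b) Whatever the support of $\nu$, $\|P_\nu\|^2\le\langle\nu,\nu\rangle$.*

*(c) For distinct $s,t\in S$, $\|y\|^2\ge\{y(s)-y(t)\}^2/|s-t|^\kappa$.*

*(d) If $A\subseteq S$ lies in a ball of radius $r$, and $S\setminus A$ lies outside the concentric ball of radius $2r$, then $\|1_A\|\le Cr^{-\kappa/2}$.*

*Proof.* For (a), write the measure in the supremum as $\nu+\nu'$. Part (b) follows from $\langle\nu-\nu',\nu-\nu'\rangle\ge0$. For (c), use multiples of $[s]-[t]$.

For (d), recall that $|s|^\kappa$ is a constant multiple of $\int(1-\cos s\cdot\xi)|\xi|^{-m-\kappa}d\xi$. Hence $\langle\nu,\nu\rangle$ is a constant multiple of $\int|\hat\nu(\xi)|^2|\xi|^{-m-\kappa}d\xi$. By Fourier inversion and the Cauchy–Schwarz inequality, every smooth compactly supported $f$ satisfies
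$$\|f\|^2\le C\int|\hat f(\xi)|^2|\xi|^{m+\kappa}\,d\xi.$$
Apply this to a fixed bump function, translated and dilated by $r$. ∎

If $d\le B$ and the distances between sites lie in $[1/B,B]$, parts (c) and (d) give, for every $j$,
$$B^{-C}|y-y_j\boldsymbol 1|\le\|y\|\le B^C|y|.\tag{A.1}$$

Define the cost of a block and of a partition by
$$K_x(\tau)=\min\{\|y\|^2:y=x\text{ on }\tau,\ y\le x\text{ on }S\},\qquad K_x(\pi)=\sum_{\tau\in\pi}K_x(\tau).$$

**Lemma 2.** *Suppose that $d\le B$, that the distances lie in $[1/B,B]$, and that $x\in[-1,1]^d$. Under the variogram $\sigma^2|s-t|^\kappa$ with $0<\sigma\le1$, every non-empty $\tau$ satisfies*
$$\Big|\log\omega(\tau)+\frac{K_x(\tau)}{2\sigma^2}\Big|\le B^C\{1+\log(1/\sigma)\}.$$

*Proof.* Put $\gamma_i=|s_i-s_1|^\kappa/2$. The Hüsler–Reiss intensity [10, 11] is
$$\lambda(y)=A\sigma^{1-d}\exp\Big(-y_1-\frac{\|y+\sigma^2\gamma\|^2}{2\sigma^2}\Big)=A\sigma^{1-d}\exp\Big\{-\frac{\|y\|^2}{2\sigma^2}+L(y)-\frac{\sigma^2\|\gamma\|^2}{2}\Big\},\tag{A.2}$$
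where $A=\det(2\pi\Sigma)^{-1/2}$ and $L$ is a linear form that does not depend on $\sigma$. By (A.1), $|\log A|$ and $\|\gamma\|$ are at most $B^C$, and $|L(y)|\le B^C|y|$.

Let $y^*$ attain $K_x(\tau)$. Since $\|y^*\|\le\|x\|$, we have $|y^*|\le B^C$. The feasible set is convex, and $y-y^*$ vanishes on $\tau$ for every feasible $y$. Therefore
$$\|y\|^2\ge K_x(\tau)+\|y-y^*\|^2\ge K_x(\tau)+B^{-C}|y-y^*|^2.$$
Integrating (A.2) gives the upper bound on $\omega(\tau)$. For the lower bound, integrate over $y^*-[0,\sigma^2]^{\tau^c}$. This cube is feasible, has volume at least $\sigma^{2d}$, and on it $\|y\|^2\le K_x(\tau)+B^C\sigma^2$. ∎

We reduce from *numerical three-dimensional matching*. An instance has three classes of $n$ items, a target $M$, and integer sizes $0<a_i<M$ with total $nM$. A solution splits the items into $n$ triples, each with one item from every class and with total size $M$. The problem is strongly NP-complete [13, Problem SP16]. We may thus fix an integer $N\ge\max(n,M)$ that is polynomial in $n$ and exceeds any required constant.

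**Lemma 3.** *There is a constant $D>0$ with the following property. Each instance determines a set $S$ of $d$ rational sites, a function $u:S\to[-N^C,N^C]$ and a number $T\ge N^4$. Here $n\le d\le Cn$, the distances lie in $[N^{-C},N^C]$, and:*

*(a) if the instance has a solution, some partition has $K_u(\pi)\le T+D/2$;*

*(b) every partition has $K_u(\pi)\ge T-1$, and a solution can be read off any partition with $K_u(\pi)<T+3D/2$.*

*The sites, and approximations of $u$ and $T$ to any inverse polynomial accuracy, can be computed in polynomial time.*

*Proof.* **Step 1: the rim.** We need a finite set $\mathcal R$ of rational points on the unit sphere, with uniform distribution $\mu$, such that $\mathcal R=-\mathcal R$, $\int bb^\top\mu(db)=I_m/m$, and
$$\int|b-b'|^\kappa\,\mu(db')>1\quad\text{for all }b\in\mathcal R.\tag{A.3}$$
When $m=1$, take $\mathcal R=\{-1,1\}$. The integral is $2^{\kappa-1}>1$.

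When $m=2$, the mean of $\log|b-b'|$ over $b'$ in the unit circle is zero. By Jensen's inequality, the mean of $|b-b'|^\kappa$ exceeds $1$. Hence (A.3) holds for a regular $4k$-gon with $k$ large, and for all small perturbations of it. Rational points are dense in the circle, so we can choose a rational perturbation that is invariant under quarter turns. This invariance gives the other two requirements. The set $\mathcal R$ depends only on $m$ and $\kappa$.

**Step 2: the construction.** Define the positive constants
$$A_1=\frac{\kappa(\kappa+m-2)}2,\qquad A_2=A_1(2-\kappa)(4-m-\kappa),\qquad\theta=2^{\kappa-4},\qquad D=A_2\theta.$$
Let $H=N^2$, $\eta=N^{-k_1}$, $\delta=N^{-k_2}$ and $R=N^{k_3}$. The integers $k_1,k_2,k_3$ are chosen sufficiently large, in this order, depending only on $m$ and $\kappa$.

Let $e_1$ be the first coordinate vector. If item $i$ is the $j$th item of class $l\in\{1,2,3\}$, its *hub* is $t_i=(l-2+j\eta)e_1$. Its *wheel* consists of the hub and the rim $t_i+\delta\mathcal R$. The set $S$ consists of all wheels and one distant site $s_0=Re_1$. Put
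$$(q_i,z_i)=\begin{cases}\big(a_i,\ A_1\theta(M-4a_i)\big),&l=1,3,\\[2pt] \big(\theta a_i,\ A_1(1-3\theta)(M-a_i)\big),&l=2,\end{cases}$$
and
$$\nu_i=\frac{2mq_i}{\delta^2}\Big([t_i]-\int[t_i+\delta b]\,\mu(db)\Big),\qquad P_i=P_{\nu_i},\qquad E_i=\langle\nu_i,\nu_i\rangle.$$
Define $u=P_i+z_i$ on wheel $i$, and $u(s_0)=-HR^{\kappa/2}$. Then $\nu_i(u)=E_i$. Finally, set
$$T=\sum_iE_i+nH^2+D\Big(nM^2-\sum_ia_i^2\Big).$$
The last term lies in $[0,DN^3]$.

**Step 3: estimates.** For $b\in\mathcal R\cup\{0\}$, (A.3) gives
$$P_i(t_i+\delta b)=mq_i\delta^{\kappa-2}\Big\{\int|b-b'|^\kappa\mu(db')-|b|^\kappa\Big\}\ge\delta^{\kappa-2}/C.\tag{A.4}$$
By Taylor's formula and the symmetries of $\mathcal R$,
$$\nu_i(f)=-q_i\Delta f(t_i)+O\Big(q_i\delta^2\sup_{|s-t_i|\le\delta}|\nabla^4f(s)|\Big).\tag{A.5}$$
Recall that $\Delta|s|^p=p(p+m-2)|s|^{p-2}$. For $|s-t_i|\ge2\delta$, it follows that
$$P_i(s)=A_1q_i|s-t_i|^{\kappa-2}+O(q_i\delta^2|s-t_i|^{\kappa-4}).\tag{A.6}$$
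Applying (A.5) to the derivatives of $|s-\cdot|^\kappa$ shows that (A.6) may be differentiated four times. Each derivative lowers the power of $|s-t_i|$ in the remainder by one. Another application of (A.5) then gives, for $i\ne j$,
$$-\langle\nu_i,\nu_j\rangle=A_2q_iq_j|t_i-t_j|^{\kappa-4}\{1+O(\delta^2/|t_i-t_j|^2)\}>0.$$

For a set $I$ of items, put $P_I=\sum_{i\in I}P_i$ and $J(I)=-\sum_{i\ne j\in I}\langle\nu_i,\nu_j\rangle\ge0$, where the sum is over ordered pairs. If $I$ contains two items of one class, then
$$J(I)\ge(n\eta)^{\kappa-4}/C\ge N^6.\tag{A.7}$$
If $I$ has exactly one item in each class, with sizes $a,b,c$ in classes $1,2,3$, then
$$J(I)=2D(ab+bc+ca)+O(N^3\eta).\tag{A.8}$$

**Step 4: proof of (b).** Let $I$ be the set of items whose hubs lie in a block $\tau$. A feasible $y$ equals $u$ at these hubs and is at most $u$ on their rims. Hence $\nu_i(y)\ge E_i$ for $i\in I$. Lemma 1(a), with $\nu=\sum_{i\in I}\nu_i$, gives
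$$\|y\|^2\ge\sum_{i\in I}E_i+J(I)+\|y-P_I\|^2.\tag{A.9}$$
Equality holds if $y=u$ on all the wheels of $I$.

Suppose that $I$ is non-empty and has at most one item in each class. By (A.6), $y-P_I$ is at least $-CN$ at a hub of $I$, and at most $-HR^{\kappa/2}+CN$ at $s_0$. By Lemma 1(c),
$$\|y-P_I\|^2\ge\frac{(HR^{\kappa/2}-CN)^2}{(R+2)^\kappa}\ge H^2-N^{-2}.\tag{A.10}$$

Now let $K_u(\pi)<T+3D/2$. By (A.7) and (A.9), no block contains two hubs of one class. Thus at least $n$ blocks contain hubs. By (A.10) there cannot be more than $n$, because $H^2=N^4$ is much larger than $DN^3$. The hubs therefore form $n$ triples with one item from each class. Summing (A.8)–(A.10) over these triples yields
$$K_u(\pi)\ge T+D\sum_{\text{triples}}(a+b+c-M)^2-O(1/N).$$
The numbers $a+b+c-M$ are integers with sum zero, so their sum of squares is zero or at least $2$. It must be zero, and the triples form a solution. The same inequality gives $K_u(\pi)\ge T-1$.

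**Step 5: proof of (a).** Let $I$ be a triple in a solution, with sizes $a,b,c$ in classes $1,2,3$. We construct a function that equals $u$ on the wheels of $I$ and at $s_0$, and lies below $u$ elsewhere. Put
$$\chi(s)=-\tfrac12HR^{-\kappa/2}\big(|s|^\kappa+R^\kappa-|s-s_0|^\kappa\big).$$
Up to an additive constant, $\chi$ is the potential of $HR^{-\kappa/2}([0]-[s_0])$. Hence $\|\chi\|\le H$ by Lemma 1(b). Moreover, $\chi(s_0)=u(s_0)$, and for $|s|\le2$,
$$|\chi(s)|\le CH(R^{-\kappa/2}+R^{\kappa/2-1})\le\delta.$$

By (A.6), the values of $\sum_{j\in I\setminus\{i\}}P_j(t_i)$ at the three hubs are, up to $O(N^2\eta)$,
$$A_1\theta(b+4c),\qquad A_1(a+c),\qquad A_1\theta(b+4a).$$
Since $a+b+c=M$, subtracting these from the corresponding $z_i$ gives the same number $z=-3A_1\theta(a+c)$ in all three cases.

Let $r=u-(P_I+z+\chi)$. For $i\in I$, we have just shown that $r(t_i)=O(N^2\eta)$. On the rim of $i$, $r(s)-r(t_i)=O(N\delta)$, because the other two potentials have gradient $O(N)$ there. Also $r(s_0)=O(N)$.

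Let $S_i$ be the union of the wheels in the class of $i$, and define the correction
$$f=\sum_{i\in I}\Big[r(t_i)1_{S_i}+\sum_{s\in t_i+\delta\mathcal R}\{r(s)-r(t_i)\}1_{\{s\}}\Big]+r(s_0)1_{\{s_0\}}.$$
By Lemma 1(d), and because $\kappa<2$,
$$\|f\|\le C(N^2\eta+N\delta^{1-\kappa/2}+NR^{-\kappa/2})\le N^{-5}.$$
The function $y=P_I+z+\chi+f$ equals $u$ on the wheels of $I$ and at $s_0$. On every other wheel, (A.6) and (A.4) give
$$y\le CN\eta^{\kappa-2}\le\delta^{\kappa-2}/C-CN\le u.$$
Equality holds in (A.9), so
$$\|y\|^2\le\sum_{i\in I}E_i+J(I)+(H+N^{-5})^2.$$
Form one block from the wheels of each triple of the solution, and add $s_0$ to one of the blocks. By (A.8), the total cost is at most $T+O(N^{-2}+N^4\eta)\le T+D/2$. ∎

*Proof of Theorem 1.* Take $S$, $u$ and $T$ from Lemma 3. Let $B$ be a power of $N$ that bounds $d$, $\max|u|$, the distances and their reciprocals. Translation by $x-x'$ maps the feasible set for $x'$ onto the feasible set for $x$, so
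$$|K_x(\tau)^{1/2}-K_{x'}(\tau)^{1/2}|\le\|x-x'\|.$$
By (A.1), rounding $u/B$ to accuracy $B^{-C}$ thus gives a rational $x\in[-1,1]^d$ such that
$$|B^2K_x(\pi)-K_u(\pi)|\le D/8\quad\text{for all }\pi.\tag{A.11}$$

Multiply the sites by $B^{-k}$ and translate them into the unit cube. This multiplies the variogram by $\sigma^2=B^{-k\kappa}$. Put $h=2\sigma^2B^2$. By Lemma 2, a sufficiently large constant $k$ ensures that, for all $\pi$,
$$|h\log\omega(\pi)+K_u(\pi)|\le D/6,\qquad h\,(d^c+d\log d+3d+\log4)\le D/6.$$
The new sites are at least $d^{-C}$ apart, because $N$ is polynomial in $n\le d$.

There are at most $d^d$ partitions, and $V(x)\le3d$ by (2). Hence any estimate $\hat l$ of $\log g(x)$ with error at most $d^c$ satisfies
$$|h\hat l+\min_\pi K_u(\pi)|\le D/3.$$
By Lemma 3, comparing $-h\hat l$ with $T+D$ decides the instance. This proves (a).

Suppose that the instance has a solution. Each partition with $K_u(\pi)\ge T+3D/2$ then has weight at most $e^{-2D/(3h)}\le d^{-d}/4$ times the largest weight. A most likely partition therefore gives a solution, which proves (b). The conditional hitting scenario gives a solution with probability at least $3/4$, and a sampler as in (c) gives one with probability at least $1/4$. Since solutions can be checked, (c) follows. ∎

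*Proof of Corollary 1.* Use the unscaled sites $S$ and the vector $x$ in (A.11), and let $K^*=\min_\pi K_x(\pi)$. Let $Q$ be a sufficiently large power of $B$. Then $1/Q\le K^*\le Q$, and knowing $K^*$ within a factor $1+1/Q$ decides the instance. Write $g_\sigma$ for the density. By Lemma 2, for $0<t\le1$,
$$\Big|\log g_\sigma(tx)+\frac{t^2K^*}{2\sigma^2}\Big|\le Q\{1+\log(1/\sigma)\}.\tag{A.12}$$

Next consider the observation $\boldsymbol 0$. The substitution $y=\sigma z$ in (A.2) gives $\sigma^{|\tau|-1}\omega(\tau)\le\exp(B^C)$. Thus the partitions with at least two blocks contribute at most $\sigma\exp(B^C)$ to $\sigma^{d-1}Z$. The one-block partition contributes $Ae^{-\sigma^2\|\gamma\|^2/2}$. Taking $X(s_1)=0$, we also have $0\le V(\boldsymbol 0)-1\le\sum_i\mathrm E|e^{W_i}-1|\le\sigma B^C$. Consequently,
$$|\log g_\sigma(\boldsymbol 0)+(d-1)\log\sigma-\log A+1|\le\min(Q,\sigma e^Q).\tag{A.13}$$

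Take one observation equal to $tx$, with $t=2^{-Q^2}$, and $n_0$ observations equal to $\boldsymbol 0$, where $n_0$ is a large power of $Q$. The input has polynomial length. Up to a constant and the errors above, the log-likelihood is
$$l_0(\sigma)=-\frac{t^2K^*}{2\sigma^2}-n_0(d-1)\log\sigma.$$
This function is maximal at $\sigma_*^2=t^2K^*/\{n_0(d-1)\}$. With $v=\log(\sigma/\sigma_*)$,
$$l_0(\sigma_*)-l_0(\sigma)=n_0(d-1)\{v+(e^{-2v}-1)/2\}\ge n_0\min(v^2,|v|)/C.$$
The error from (A.12) is at most $2Q^3+Q|v|$. The total error from (A.13) is at most $1$ if $v\le Q^2/2$, and at most $2n_0v/Q$ otherwise. Hence a maximizer of the likelihood exists, and every maximizer has $v^2\le CQ^3/n_0$. For $n_0$ large enough, an approximation within a factor $1+(n_0+1)^{-c}$ determines $K^*$ to the required accuracy. ∎

## Appendix B. Proofs from Section 4

*Proof of Theorem 2.* (a) Let $\tau=\{i_1<\dots<i_r\}$. Fixing the coordinates in $\tau$ splits the integral of (3) into factors:
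$$\omega(\tau)=a_{i_1}b_{i_1i_2}\cdots b_{i_{r-1}i_r}c_{i_r}.$$
In particular, $V=\sum_ia_ic_i$ by (2).

Encode a partition with $k$ blocks by sending each element to the next element of its block, if there is one. This gives a bijection onto the injective maps $i\mapsto j>i$ defined on $d-k$ elements. The weight of the partition has a factor $b_{ij}$ for each such pair, a factor $c_i$ for each $i$ without successor, and a factor $a_j$ for each $j$ without predecessor.

A non-zero term of $\operatorname{per}M_k$ consists of such a map and two further assignments. The $k$ elements without successor are assigned to the extra columns, and the $k$ elements without predecessor to the extra rows. Each partition with $k$ blocks is thus counted $(k!)^2$ times, with weight $\omega(\pi)$.

(b) We first approximate $a_j$, $b_{ij}$ and $c_i$ with small relative error. Put $z_k=y_{k+1}-y_k$, and in $a_j$ write $e^{-y_1}=e^{-x_j}\prod_{k<j}e^{z_k}$. Apart from the known factor $e^{-x_j}$, each integrand is a product of fewer than $d$ terms of the form $p_k(z_k)$ or $e^{z_k}p_k(z_k)$.

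Restricting each free $y_k$ to $[x_k-1,x_k]$ and using the first two bounds in (4) shows that each integral is at least $\exp\{-(dB)^C\}$.

At least one coordinate is fixed at its observed value. So if some free coordinate has $y_k<x_k-R$, then $\sum_k|z_k|\ge R-2\log B$. By the last bound in (4), this region contributes at most
$$(4Be^B)^d\exp\{-(R-2\log B)/(2B)\}.$$
A polynomial $R$ therefore makes the relative truncation error as small as any prescribed inverse polynomial.

On the remaining box, the logarithm of the integrand has a polynomial Lipschitz constant. A product grid with polynomially many points per coordinate then gives a Riemann sum with the required relative error. Each factor involves only two consecutive coordinates, so this sum is evaluated by at most $d$ multiplications of positive matrices of polynomial order. Their entries need only polynomially many bits.

Every $\omega(\pi)$ has at most $2d$ factors, and $V\le dB$. Relative error $\varepsilon/(CdB)$ in the $a_j$, $b_{ij}$ and $c_i$ is therefore enough.

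By [18], the permanent of a non-negative rational matrix can be approximated within a factor $e^{\pm\varepsilon}$ by a randomized algorithm, in time polynomial in the input length and $1/\varepsilon$. Applying this to $M_1,\dots,M_d$ gives $g(\boldsymbol x)$.

To simulate, choose $k$ with probability proportional to the estimate of $\operatorname{per}M_k/(k!)^2$. Then match the rows of $M_k$ one at a time. Choose each column with probability proportional to its entry times the estimated permanent of the remaining minor. This requires $O(d^2)$ estimates. If each has relative error $\varepsilon/(Cd)$ and failure probability $\varepsilon/(Cd^2)$, the total variation error is at most $\varepsilon$. ∎

## Appendix C. Proofs from Section 5

*Proof of Theorem 3.* The four functions theorem [20, Theorem 2.1] concerns non-negative functions on a product of totally ordered sets with a $\sigma$-finite product measure. It states that if $f_1(y)f_2(y')\le f_3(y\vee y')f_4(y\wedge y')$ for all $y,y'$, then $\int f_1\int f_2\le\int f_3\int f_4$.

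Equip $(-\infty,x_i]$ with Lebesgue measure plus a unit mass at $x_i$. Let $f_\tau(y)=\lambda(y)$ if $\{i:y_i=x_i\}=\tau$, and $f_\tau(y)=0$ otherwise. Then $\int f_\tau=\omega(\tau)$. Total positivity gives, whenever $\tau\cap\tau'\ne\emptyset$,
$$\omega(\tau)\omega(\tau')\le\omega(\tau\cup\tau')\omega(\tau\cap\tau').$$
Thus $F=-\log\omega$ is submodular on intersecting pairs.

Minimizing $\sum_{\tau\in\pi}F(\tau)$ is now the classical Dilworth truncation problem [25, Chapters 48–49], used for clustering in [21]. We recall its solution. For $i=1,\dots,d$, set
$$v_i=\min\Big\{F(\tau)-\sum_{j\in\tau\setminus\{i\}}v_j:\ i\in\tau\subseteq\{1,\dots,i\}\Big\},$$
and let $\tau_i$ attain the minimum. Each step minimizes a submodular function, which takes polynomial time given access to its values [25, Chapter 45].

Write $v(\tau)=\sum_{i\in\tau}v_i$. Then $v\le F$ on non-empty sets, with equality on each $\tau_i$. If equality holds on two intersecting sets, it also holds on their union, because
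$$v(\tau\cup\tau')\ge F(\tau)+F(\tau')-F(\tau\cap\tau')\ge F(\tau\cup\tau').$$
Merging the intersecting $\tau_i$ therefore gives a partition of cost $\sum_iv_i$. No partition costs less.

To allow for inexact values, use rational estimates $\tilde F$ with error at most $\eta/2$, and store each estimate when it is first requested. For sets that are not nested,
$$|\tau\cup\tau'|^2+|\tau\cap\tau'|^2-|\tau|^2-|\tau'|^2=2|\tau\setminus\tau'|\,|\tau'\setminus\tau|\ge2.$$
So $\tilde F(\tau)-\eta|\tau|^2$ is exactly submodular on intersecting pairs. Using it in place of $F$ changes the cost of a partition by at most $2\eta d^2$, and we take $\eta=\varepsilon/(4d^2)$. Only polynomially many estimates are requested, so all can be made accurate with high probability.

Finally, $\max_\pi\omega(\pi)\le Z\le d^d\max_\pi\omega(\pi)$, and $V$ is obtained from (2). ∎

*Proof of Corollary 2.* Necessity follows from Theorem 1, and the case $m=\kappa=1$ from Theorem 2. It remains to check the hypotheses of Theorem 3 when $m=1$ and $\kappa<1$.

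Total positivity here is essentially a known property of fractional Brownian motion [9]; we give a direct argument. For Lipschitz $f$ with compact support, let
$$\mathcal E(f)=\iint\frac{\{f(s)-f(t)\}^2}{|s-t|^{2+\kappa}}\,ds\,dt.$$
By Plancherel's theorem, this is a constant multiple of $\int|\hat f|^2|\xi|^{1+\kappa}d\xi$. Fourier transforms of test functions are dense in the corresponding weighted $L^2$ space. The Fourier formula in the proof of Lemma 1 thus shows that $\sup_f\nu(f)^2/\mathcal E(f)$ is a constant multiple of $\langle\nu,\nu\rangle$ when $\nu$ has mass zero. Dilating a bump function shows that the supremum is infinite otherwise. By finite-dimensional duality, $\|y\|^2$ is a constant multiple of $\inf\{\mathcal E(f):f=y\text{ on }S\}$.

Comparing integrands gives $\mathcal E(f\vee f')+\mathcal E(f\wedge f')\le\mathcal E(f)+\mathcal E(f')$. The same inequality follows for $\|\cdot\|^2$, so $\lambda$ is totally positive by (A.2).

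To approximate $\omega(\tau)$, enlarge $B$ so that $d\le B$. The estimates in the proof of Lemma 2, with $\sigma=1$, remain valid for $|x_i|\le\log B$. They show that $\omega(\tau)\ge\exp(-B^C)$, and that the integral may be truncated to a cube of polynomial side. On that cube the integrand is log-concave, and its logarithm has a polynomial Lipschitz constant. By [1], such an integral can be approximated within a factor $e^{\pm\varepsilon}$ in randomized time polynomial in the dimension, the side, the Lipschitz constant and $1/\varepsilon$. ∎

*Proof of Theorem 4.* Constants may depend on $\rho$, $\alpha_-$ and $\alpha_+$. Let $N$ be a large constant multiple of $\lceil dB/\varepsilon\rceil$.

For $G\sim\mathsf{Ga}(\alpha,1)$, put $F_\alpha(v)=\Pr(G\le v)$ if $\rho>0$, and $F_\alpha(v)=\Pr(G\ge v)$ if $\rho<0$. Define
$$H_\alpha(v)=\frac{v^\alpha e^{-v}}{|\rho|\Gamma(\alpha)F_\alpha(v)},\qquad w_i=\{c(\alpha_i,\rho)e^{x_i}\}^{1/\rho},\qquad h_i(t)=H_{\alpha_i}(w_it).$$
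Then $N^{-C}\le w_i\le N^C$. Substituting $t=\zeta^{-1/\rho}$ in the de Haan representation gives a form of Proposition 6 of [3]:
$$\omega(\tau)=\int_0^\infty\prod_{i\in\tau}h_i(t)\,\mu(dt),\qquad\mu(dt)=|\rho|t^{\rho-1}\prod_{i=1}^dF_{\alpha_i}(w_it)\,dt.\tag{C.1}$$

**Step 1: an analytic bound.** We have
$$|\rho|H_\alpha(v)=\begin{cases}e^{-v}/I(v),\quad I(v)=\int_0^1e^{-vs}s^{\alpha-1}\,ds,&\rho>0,\\[2pt]1/I(v),\quad I(v)=\int_0^\infty e^{-vs}(1+s)^{\alpha-1}\,ds,&\rho<0.\end{cases}$$
Thus $H_\alpha$ is decreasing when $\rho>0$ and increasing when $\rho<0$.

Let $A=\max(1,\alpha_+)$. In both cases, the substitution $r=as$ shows that $a^AI(a)$ is non-decreasing in $a>0$. Hence
$$|I(a+\mathrm ib)-I(a)|\le-|b|I'(a)\le A|b|I(a)/a.$$
It follows that $H_\alpha$ is analytic in the sector $|b|\le a/(2A)$, and that in this sector
$$|H_\alpha(a+\mathrm ib)|\le2H_\alpha(a).\tag{C.2}$$

**Step 2: discretization.** In the variable $\log t$, the integrand of (C.1) has logarithmic derivative
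$$\rho+\sum_{i\in\tau}(\alpha_i-w_it)+\rho\sum_{i\notin\tau}h_i(t).$$
When $\rho>0$, we have $0\le\rho h_i\le\alpha_+$. When $\rho<0$, we have $H_\alpha(v)\le Cv^{\alpha_-}$ for $v\le1$ and $H_\alpha(v)\le Cv$ for $v\ge1$. Recall also that $\rho+\alpha_->0$. Uniformly in non-empty $\tau$, the derivative is therefore at least a positive constant for $t\le N^{-C}$, and at most $-1$ for $t\ge N^C$.

Truncating the integral to a larger interval of the form $[N^{-C},N^C]$ thus causes relative error at most $N^{-3}$. On that interval the logarithmic derivative is polynomially bounded. A Riemann sum on an equally spaced grid $\{t_j\}$ of polynomial size then gives
$$\omega(\tau)=\{1+O(N^{-3})\}\sum_j\mu_j\prod_{i\in\tau}h_i(t_j),\qquad\sum_j\mu_j\le N^C.\tag{C.3}$$
The positive weights $\mu_j$ do not depend on $\tau$. By (2), this already gives $V$ to the required accuracy.

**Step 3: a Poisson moment.** Let $X_j$ be independent Poisson variables with means $\mu_j$, and put $\Phi_i=\sum_jh_i(t_j)X_j$. The joint cumulant of $(\Phi_i)_{i\in\tau}$ is the Riemann sum in (C.3). By the moment–cumulant formula,
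$$Z=\{1+O(N^{-2})\}\,\mathrm E\prod_{i=1}^d\Phi_i.$$

As a function of one $X_j$, this product is a non-negative combination of falling factorials $(X_j)_k$ with $k\le d$. For $L>d$, Markov's inequality gives
$$\mathrm E\{(X_j)_k1_{X_j>L}\}=\mu_j^k\Pr(X_j+k>L)\le\frac{\mu_j}{L-d}\,\mathrm E(X_j)_k.$$
We may therefore restrict every $X_j$ to at most $L=N^C$, with relative error at most $N^{-2}$.

Order the grid so that all $h_i(t_j)$ are non-increasing in $j$. Split the expectation according to the first index $j_0$ with $X_{j_0}\ge1$; the zero configuration contributes nothing. Fix $j_0$, and write $t_*=t_{j_0}$ and $f_i=h_i/h_i(t_*)$. On this part of the expectation,
$$\Phi_i/h_i(t_*)=\sum_{j\ge j_0}f_i(t_j)X_j\ge1,\qquad\sum_jX_j\le N^C.\tag{C.4}$$

**Step 4: reduction of the rank.** For $t>0$ on the side of $t_*$ that contains the later grid points, put $r(t)=\min(t,|t-t_*|)/(4A)$. The complex disc with center $t$ and radius $r(t)$ lies in the sector of (C.2). Its real parts stay on the same side of $t_*$. By monotonicity, $|f_i|\le2$ on this disc.

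By Cauchy's estimates, the Taylor polynomial of degree $k$ approximates $f_i$ within $2^{1-k}$ on $[t-r(t)/2,\,t+r(t)/2]$. At the later grid points, both $t$ and $|t-t_*|$ lie in $[N^{-C},N^C]$. So $O(\log N)$ such intervals cover these points.

Use piecewise monomials of degree $O(\log N)$, together with the indicator of $t_*$. For any fixed $C'$, this gives $q=O(\log^2N)$ functions $\psi_1,\dots,\psi_q$, common to all $i$, and coefficients $\beta_{il}$ such that
$$\Big|f_i(t_j)-\sum_{l=1}^q\beta_{il}\psi_l(t_j)\Big|\le N^{-C'}\quad\text{for all }j\ge j_0.$$
Rational coefficients with this property can be found in polynomial time by linear programming.

Put $T_l=\sum_{j\ge j_0}\psi_l(t_j)X_j$, and take $C'$ large. By (C.4), for every retained configuration,
$$\prod_{i=1}^d\Phi_i=\{1+O(N^{-2})\}\prod_{i=1}^dh_i(t_*)\sum_{l=1}^q\beta_{il}T_l.$$

**Step 5: evaluation.** The last product is a polynomial of degree $d$ in $T_1,\dots,T_q$. It has at most $(d+1)^q$ monomials. The required moments of $(T_1,\dots,T_q)$, restricted to the retained configurations, are the derivatives at zero of
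$$e^{-\sum_j\mu_j}\prod_{j\ge j_0}\ \sum_n\frac{\mu_j^n}{n!}\exp\Big\{n\sum_{l=1}^q\psi_l(t_j)z_l\Big\}.$$
Here $n$ runs from $1$ to $L$ when $j=j_0$, and from $0$ to $L$ otherwise.

Replace the prefactor, the $\mu_j$ and the $h_i(t_*)$ by rational approximations with inverse polynomial relative error. This is harmless, because each configuration contributes a positive product with polynomially many such factors. Then multiply the power series in exact arithmetic, discarding all terms of total degree above $d$. The cost is $(d+1)^{O(q)}N^{O(1)}=\exp\{O(\log^3N)\}$.

Summing over $j_0$ gives $Z$ with relative error $O(N^{-2})$, and (1) completes the proof. ∎
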